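\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newenvironment{claimpf}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hhom}[1]{\textsc{Hom}-$#1$}
\newcommand{\swhhom}[1]{$\Gamma$-\textsc{Hom}-$#1$}

\begin{document}

\title{A dichotomy theorem for $H$-colouring on transitive targets of polynomial growth, and for infinite switching groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a locally finite relational structure, possibly infinite, whose automorphism group has finitely many orbits on vertices. We prove that if $H$ has polynomial growth, then deciding whether a finite structure has a homomorphism to $H$ is polynomial-time solvable or NP-complete. This extends the Bulatov--Zhuk theorem to, among others, all periodic digraphs in any dimension. The same dichotomy holds for locally finite invariant expansions of the Cayley digraphs of hyperbolic groups, polycyclic groups and finitely generated groups of integer matrices. As a consequence, $\Gamma$-switchable $H$-colouring has a dichotomy for every finitely generated Abelian group $\Gamma$.
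\end{abstract}

\section{Introduction}

A \emph{homomorphism} between two graphs is a map on vertices that sends edges to edges. The definition carries over to digraphs, edge-coloured graphs and general relational structures, and every fixed target $H$ gives a decision problem.

\begin{quote}
\hhom{H}\\
\textbf{Instance:} A finite structure $I$ with the same signature as $H$.\\
\textbf{Question:} Does $I$ admit a homomorphism to $H$?
\end{quote}

For finite targets the complexity of this problem is understood.

\begin{theorem}\label{thm:finite}
Let $H$ be a finite structure.
\begin{enumerate}
\item[(a)] \emph{(Hell and Ne\v{s}et\v{r}il~\cite{HN})} If $H$ is a loopless graph, then \hhom{H} is polynomial-time solvable when $H$ is bipartite, and NP-complete when it is not.
\item[(b)] \emph{(Bulatov~\cite{Bul}, Zhuk~\cite{Zhu})} In all cases \hhom{H} is polynomial-time solvable or NP-complete.
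\end{enumerate}
\end{theorem}

Brewster, Kidner and MacGillivray~\cite{BKM} proved an analogue of (a) for edge-coloured graphs in which the colours at a vertex may be switched by a transitive permutation group. Their problem is polynomial-time solvable when $H$ is bipartite and can be switched to a single colour, and is NP-complete otherwise. They have finitely many colours, and they replace $H$ by a finite \emph{switch graph}, so their problems fall under (b). With infinitely many colours the switch graph is infinite, and (b) no longer applies. In this paper we extend (b) to a large class of infinite targets with symmetry, and deduce a dichotomy for infinite switching groups.

\subsection{Preliminaries}

A \emph{structure} is a set of vertices with finitely many relations of positive arity. We use the same letter for a structure and its vertex set. Two vertices are adjacent if they occur together in a tuple of some relation; this defines distance and connectivity. A structure $H$ is \emph{locally finite} if each vertex lies in finitely many tuples, and \emph{quasi-transitive} if $\Aut(H)$ has finitely many orbits on vertices. It has \emph{polynomial growth} if the sizes of its balls are bounded by a polynomial in the radius. A \emph{core} is a structure all of whose endomorphisms are automorphisms.

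Let $\Gamma$ be a finitely generated group. A structure is \emph{$\Gamma$-periodic} if it is locally finite and $\Gamma$ acts on it freely, by automorphisms, with finitely many orbits. Its vertex set is then $\Gamma\times V$ for a finite set $V$, with $\Gamma$ acting on the left, and each relation consists of finitely many orbits of tuples. It is a \emph{Cayley structure} over $\Gamma$ if, for each $s$ in some finite generating set, one of its relations is
\[
\{((\gamma,v),(\gamma s,v)) : \gamma\in\Gamma,\ v\in V\}.
\]
The \emph{word problem} of $\Gamma$ asks whether a given product of generators and their inverses is the identity. If $H$ is a Cayley structure, then the word problem is a special case of \hhom{H} in which the instance is a cycle.

We call a finitely generated group \emph{tame} if its finite subgroups have bounded order and it has no free Abelian subgroup of infinite rank. Hyperbolic groups and finitely generated subgroups of $GL_n(\Z)$ are tame and have polynomial-time word problems. The latter include all polycyclic groups, and hence all finitely generated nilpotent groups.

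\subsection{Infinite switching groups and infinite targets}

Let $\Gamma$ be a finitely generated Abelian group, with elements written as integer vectors in binary. A \emph{$\Gamma$-edge-coloured graph} is a finite simple graph whose edges are coloured by elements of $\Gamma$. \emph{Switching} at $v$ by $\gamma$ adds $\gamma$ to the colour of every edge at $v$. For finite $\Gamma$, this is the case to which \cite{BKM} reduces all transitive switching groups.

There is also a directed version. A \emph{$\Gamma$-gain graph} (compare~\cite{Zas}) is a finite digraph, with loops and parallel arcs allowed, in which each arc has a \emph{type} from a fixed finite set and a \emph{gain} in $\Gamma$. Switching at $v$ by $\gamma$ adds $\gamma$ to the gains of the arcs entering $v$ and subtracts it from those leaving $v$. For a fixed $H$ of either kind we have the following problem.

\begin{quote}
\swhhom{H}\\
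\textbf{Instance:} A graph $I$ of the same kind as $H$.\\
\textbf{Question:} Can $I$ be switched so that it has a homomorphism to $H$ preserving all colours, types and gains?
\end{quote}

When $H$ is a gain graph with one vertex, this is the Abelian case, with a fixed family of finite lists, of the cohomology feasibility problem that Schrijver~\cite{Sch} used to find disjoint paths in planar digraphs.

The classification in \cite{BKM} does not survive the passage to infinite groups. Let $H$ be the $4$-cycle with colours $0,0,0,1$. Over $\Z_m$, $m\geq 2$, the problem is NP-complete. Over $\Z$ the switch graph is a two-way infinite path, and the problem is a system of integer inequalities $x_u-x_v\leq c$, which is solved by a shortest path computation.

Infinite targets in general admit no dichotomy~\cite{BG}, even under strong model-theoretic assumptions~\cite{BBHS}. Most positive results concern $\omega$-categorical targets, and an infinite connected locally finite structure is never $\omega$-categorical. The closest earlier work that we know is by Bodirsky, Dalmau, Martin, Mottet and Pinsker~\cite{BDMMP}. They classify the locally finite structures definable in $(\Z,\mathrm{succ})$, that is, the $\Z$-periodic structures with one orbit of vertices. Such a structure has an NP-complete problem, or is equivalent to a finite one, or is tractable because of a minimum or maximum operation. This was extended to structures definable in $(\Z,<)$ in~\cite{BMM}; see also~\cite{Pie}. With several orbits a new difficulty appears already over $\Z$: an arbitrary tractable finite problem can be interleaved with the numerical constraints.

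\subsection{Main Results and Organization}

Our first result needs no group and no computability assumption.

\begin{theorem}\label{thm:main}
Let $H$ be a locally finite quasi-transitive structure of polynomial growth. Then \hhom{H} is polynomial-time solvable or NP-complete.
\end{theorem}

Polynomial growth cannot be weakened to subexponential growth. There are groups of subexponential growth with an unsolvable word problem~\cite{Gri}, and their Cayley structures give undecidable problems. Our second result says that for tame groups, of any growth, the word problem is the only obstacle.

\begin{theorem}\label{thm:cayley}
Let $H$ be a Cayley structure over a tame group $\Gamma$. Then \hhom{H} is NP-hard or is polynomial-time Turing equivalent to the word problem of $\Gamma$. If the word problem is polynomial-time solvable, then \hhom{H} is polynomial-time solvable or NP-complete.
\end{theorem}

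\begin{theorem}\label{thm:switch}
Let $\Gamma$ be a finitely generated Abelian group, and let $H$ be a $\Gamma$-gain graph or a $\Gamma$-edge-coloured graph. Then \swhhom{H} is polynomial-time solvable or NP-complete.
\end{theorem}

The proofs use the Bulatov--Zhuk theorem as a black box. All three results rest on a dichotomy for periodic cores, Theorem~\ref{thm:core}, which also identifies the dividing line and is proved in Section~\ref{sec:cores}. There we show that, outside the NP-hard case, the possible images of each vertex of a rooted connected instance are indexed, up to a bounded fibre, by a box in a fixed lattice $\Z^r$. We then shrink these boxes by solving a sequence of problems with lists of bounded size.

In Section~\ref{sec:periodic} we reduce the case of polynomial growth to the periodic case and prove Theorem~\ref{thm:main}. In Section~\ref{sec:switching} we prove Theorem~\ref{thm:switch} and give a structural description of the dichotomy for arc-coloured Cayley digraphs.

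\section{A dichotomy for periodic cores}\label{sec:cores}

\subsection{Cores and the NP-hard cases}

The following is K\H{o}nig's lemma. When $p$ is empty, one first uses automorphisms to confine the image of one vertex to a finite set.

\begin{fact}\label{fact:compact}
Let $H$ be locally finite and quasi-transitive, let $J$ be countable and connected, and let $p$ be a partial map from $J$ to $H$. If every finite connected substructure of $J$ has a homomorphism to $H$ that agrees with $p$, then so does $J$.
\end{fact}

Cores of infinite digraphs were studied by Bauslaugh~\cite{Bau}. We need a version that retains the symmetry.

\begin{lemma}\label{lem:core}
A connected, locally finite, quasi-transitive structure $H$ has an endomorphism $e$ with $e^2=e$ whose image induces a connected quasi-transitive core.
\end{lemma}

\begin{proof}
As there are finitely many orbits, there is a vertex $b$ such that every image of $b$ under an endomorphism can be mapped back to $b$ by an endomorphism. Let $B_n$ be the ball of radius $n$ about $b$. The endomorphisms fixing $b$ map each $B_n$ into itself and form a compact monoid. Those minimizing $|g(B_n)|$ form a closed two-sided ideal. Finitely many ideals always intersect, so some $g$ minimizes $|g(B_n)|$ for all $n$. The pointwise limit $e$ of $g^{k!}$ does too, and $e^2=e$. Let $C=e(H)$, which is connected.

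If an endomorphism $h$ of $C$ fixes $b$, then by minimality it permutes each finite set $e(B_n)=C\cap B_n$. Hence the pointwise limit of $h^{k!-1}$ is an inverse endomorphism. By the choice of $b$, every endomorphism of $C$ therefore has a left inverse. A monoid with this property is a group, so $C$ is a core.

Let $F$ be a finite set meeting every orbit of $H$. For $c\in C$ take $\alpha\in\Aut(H)$ with $\alpha c\in F$. The restriction of $e\alpha$ to $C$ is an automorphism that sends $c$ into the finite set $e(F)$.
\end{proof}

A locally finite quasi-transitive structure $H$ has finitely many components up to isomorphism, and each is quasi-transitive. Take a core of each, and repeatedly discard a core that maps to another one. We call those that remain the \emph{principal cores} of $H$. A connected structure maps to $H$ if and only if it maps to a principal core.

A \emph{polymorphism} of $C$ is a homomorphism $f$ from a direct power $C^m$ to $C$. It is \emph{idempotent} if $f(c,\dots,c)=c$ for all $c$. An operation is \emph{cyclic} if it has arity at least $2$ and is invariant under cyclic shifts of its arguments. A \emph{subalgebra} of $C^k$ is a subset closed under all idempotent polymorphisms, regarded as an algebra with these operations. A finite idempotent algebra is \emph{Taylor} if none of its subalgebras maps homomorphically onto a two-element algebra whose operations are projections. This property passes to homomorphic images. We use three known results.

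\begin{theorem}\label{thm:tools}
Let $X$ be a finite idempotent Taylor algebra.
\begin{enumerate}
\item[(a)] \emph{(\cite{BK})} For every prime $p>|X|$, the algebra $X$ has a cyclic term operation of arity $p$.
\item[(b)] \emph{(\cite{BKN}, see also \cite{BK})} Let $R$ be a subalgebra of $X^2$. If the digraph $(X,R)$ has no sources or sinks, and has a closed walk with exactly one more forward arc than backward arcs, then it has a loop.
\item[(c)] \emph{(\cite{Bul,Zhu})} If a finite structure $T$ has a cyclic polymorphism, then \hhom{T} is polynomial-time solvable.
\end{enumerate}
\end{theorem}

The NP-hard cases follow by adapting the argument of~\cite{BJK} for finite targets.

\begin{proposition}\label{prop:hard}
Let $H$ be locally finite and quasi-transitive. If a principal core $C$ of $H$ has a finite subalgebra that is not Taylor, then \hhom{H} is NP-hard.
\end{proposition}

\begin{proof}
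There are disjoint non-empty finite sets $X_0,X_1\subseteq C$ such that
\[
N=(X_0\cup X_1)^3\setminus(X_0^3\cup X_1^3)
\]
is a subalgebra of $C^3$. Write the triples of $N$ as the rows of an $m\times 3$ matrix with columns $p_1,p_2,p_3\in C^m$. Then $N$ is the set of triples $(f(p_1),f(p_2),f(p_3))$ with $f$ an idempotent polymorphism. Let $\Delta$ be the component of $C^m$ that contains the constant tuples.

\begin{claim}
The columns $p_1,p_2,p_3$ lie in $\Delta$.
\end{claim}

\begin{claimpf}
Using a different projection on each component of $C^m$ gives an idempotent polymorphism. If the columns were not all in one component, such a polymorphism could send all three into $X_0$, which is impossible. Now fix $a\in X_0$. For each $i$, some row of $N$ begins with $a$ followed by the $i$-th entry of $p_2$; let $\pi_i$ be the projection corresponding to that row. The endomorphism $(\pi_1,\dots,\pi_m)$ of $C^m$ sends $p_1$ to $(a,\dots,a)$ and fixes $p_2$. Hence $p_2\in\Delta$.
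\end{claimpf}

Call a homomorphism from a substructure of $\Delta$ to $C$ \emph{anchored} if it sends each constant tuple $(c,\dots,c)$ in its domain to $c$. An anchored homomorphism on $\Delta$ extends to an idempotent polymorphism. On a finite connected substructure containing $p_1,p_2,p_3$ and a constant tuple, the anchored homomorphisms give finitely many images of $(p_1,p_2,p_3)$. By Fact~\ref{fact:compact} we can enlarge it to a finite connected $J\subseteq\Delta$ for which the set of images is exactly $N$.

Let $P=\{c:(c,\dots,c)\in J\}$. A finite connected substructure of $C$ containing $P$ has finitely many homomorphisms to $C$, up to automorphisms of $C$. By Fact~\ref{fact:compact} we can enlarge it to a finite connected $F\subseteq C$ such that every homomorphism $F\to C$ agrees on $P$ with an automorphism, and $F$ maps to no other principal core.

We reduce from $2$-colourability of $3$-uniform hypergraphs without isolated vertices. Take $F$, the vertices of the hypergraph, and one copy of $J$ for each edge. In each copy, identify $p_1,p_2,p_3$ with the vertices of the edge and $(c,\dots,c)$ with $c\in F$. A proper $2$-colouring gives a homomorphism of the resulting connected structure to $C$. Conversely, if the structure maps to $H$ then it maps to $C$, and we may assume that $P$ is fixed pointwise. Every edge is then mapped into $N$, which gives a proper $2$-colouring.
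\end{proof}

\subsection{The automorphism group in the remaining cases}

In this subsection and the next, $\Gamma$ is a tame group and $C=\Gamma\times V$ is a connected $\Gamma$-periodic core. Until Theorem~\ref{thm:core} we assume that \emph{every finite subalgebra of $C$ is Taylor}. Let $G=\Aut(C)$.

Polymorphisms act on $G$. If $\alpha_1,\dots,\alpha_m\in G$, then $c\mapsto f(\alpha_1c,\dots,\alpha_mc)$ is an endomorphism, and hence an element $f(\alpha_1,\dots,\alpha_m)$ of $G$. Clearly
\begin{equation}\label{eq:right}
f(\alpha_1\beta,\dots,\alpha_m\beta)=f(\alpha_1,\dots,\alpha_m)\beta .
\end{equation}
Subalgebras of $G$ are again the subsets closed under idempotent polymorphisms. If $W$ is a subalgebra of $C$ or of $G$, and $f$ is \emph{any} polymorphism, then
\begin{equation}\label{eq:key}
f(\alpha_1W,\dots,\alpha_mW)\subseteq f(\alpha_1,\dots,\alpha_m)W,
\end{equation}
because $(x_1,\dots,x_m)\mapsto f(\alpha_1,\dots,\alpha_m)^{-1}f(\alpha_1x_1,\dots,\alpha_mx_m)$ is an idempotent polymorphism.

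Let $S$ be a subalgebra of $G$. By \eqref{eq:key}, $SW$ is a subalgebra. So is $S^{-1}$, since for idempotent $f$ and $s_j\in S$ we get $1\in f(s_1^{-1},\dots,s_m^{-1})S$. Singletons, intersections of subalgebras, and the vertex stabilizers $G_c$ are also subalgebras. Call $S\subseteq G$ \emph{bounded} if $Sc$ is finite for some, equivalently every, vertex $c$. Products of bounded sets are bounded.

\begin{lemma}\label{lem:K}
Among the bounded subgroups of $G$ that are subalgebras and contain a vertex stabilizer, there is one, $K$, that contains all the others. In particular, $K$ is normal and contains every vertex stabilizer.
\end{lemma}

\begin{proof}
Let $E\supseteq G_c$ and $F$ be two such subgroups. We first show that $X=EF$ is a subgroup. Let $u\in E$ and $w\in F$, and put $T=EFuw$. This subalgebra contains $w$, $w^{-1}uw$ and $uw$. By \eqref{eq:key},
\[
R=\{(xc,yc): x,y\in X,\ y\in xT\}
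\]
is a subalgebra of $(Xc)^2$. As $Xw=X$, the digraph $(Xc,R)$ has no sources or sinks. It has the arcs $c\to wc$, $wc\to uwc$ and $c\to uwc$, so it has a loop by Theorem~\ref{thm:tools}(b). Thus some $t\in T$ lies in $G_c\subseteq E$, and $1\in ET=T$. This says that $w^{-1}u^{-1}\in EF$. Hence $FE\subseteq EF$, as required.

Fix $c$. If two vertices of $Ec$ differ by $\gamma\in\Gamma$, then $\gamma\in EG_cE=E$. The group $E\cap\Gamma$ is finite because $\Gamma$ acts freely, so its order is bounded by tameness. Therefore $|Ec|\leq |V|\,|E\cap\Gamma|$ is bounded independently of $E$. Choose $K\supseteq G_c$ with $|Kc|$ maximum. For every $F$ as above, the group $KF$ contains $G_c$ and satisfies $KFc=Kc$. Hence $KF=K$.
\end{proof}

Let $\Lambda=G/K$. The map $\Gamma\to\Lambda$ has finite kernel. Its image has finite index, because $G_c\subseteq K$ and $\Gamma$ has finitely many orbits on $Gc$. By \eqref{eq:key} with $W=K$, polymorphisms act on $\Lambda$. Both \eqref{eq:right} and \eqref{eq:key} remain true with $\alpha_j,\beta\in\Lambda$, where $W$ is a subalgebra of $\Lambda$ or a $K$-invariant subalgebra of $C$.

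Let $\mathcal S$ be the family of non-empty finite subalgebras of $\Lambda$. It contains all singletons and is closed under products, inverses and non-empty intersections. Each $S\in\mathcal S$ is Taylor: if $\tilde S$ is its preimage in $G$, then $\alpha c\mapsto\alpha K$ is a homomorphism from the finite subalgebra $\tilde Sc$ onto $S$. By Lemma~\ref{lem:K}, $\mathcal S$ contains no non-trivial subgroup.

Call $a\in\Lambda\setminus\{1\}$ an \emph{atom} if $\{1,a\}\in\mathcal S$. Inverses and conjugates of atoms are atoms. An atom has infinite order, since otherwise a power of $\{1,a\}$ would be a subgroup.

\begin{proposition}\label{prop:lattice}
The atoms generate a normal subgroup $A\cong\Z^r$ of $\Lambda$, for some finite $r\geq0$. They are precisely the elements $a_1^{\pm1},\dots,a_r^{\pm1}$ for a basis $a_1,\dots,a_r$ of $A$. Every member of $\mathcal S$ lies in one coset of $A$.
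\end{proposition}

\begin{proof}
Let $A$ be the normal subgroup generated by the atoms.

\begin{claim}
Any two distinct elements $p,q$ of a member of $\mathcal S$ lie in the same coset of $A$.
\end{claim}

\begin{claimpf}
Let $[p,q]$ be the smallest member of $\mathcal S$ containing $p$ and $q$. We use induction on the size of $S=[p,q]$. If $S=\{p,q\}$, then $p^{-1}q$ is an atom. Otherwise take a third element $s\in S$. The set $pS^{-1}q\in\mathcal S$ contains $p$ and $q$ and has the same size as $S$, so it equals $S$. If $[p,s]=S$, then also $pS^{-1}s=S$, and so $S^{-1}qs^{-1}=S^{-1}$. But the subgroup
\[
\{g: S^{-1}g=S^{-1}\}=\bigcap_{x\in S}xS^{-1}
\]
belongs to $\mathcal S$ and is therefore trivial, a contradiction. Hence $[p,s]$ is smaller than $S$. By symmetry so is $[q,s]$, and induction applies.
\end{claimpf}

\begin{claim}\label{cl:indep}
A set of pairwise commuting atoms, no two of which are mutually inverse, is linearly independent over $\Z$.
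\end{claim}

\begin{claimpf}
Write the group $A'$ that they generate additively. Suppose that $a$ is one of them and that $na$, with $n\geq1$, lies in the span of the others. By Theorem~\ref{thm:tools}(a), some idempotent polymorphism $f$ of prime arity $p>n+1$ is cyclic on $\{0,a,\dots,na\}\in\mathcal S$.

For $b\in A'$, let $b^{[j]}\in (A')^p$ have $b$ in position $j$ and $0$ elsewhere. By \eqref{eq:key}, adding one of our atoms $b$ to one argument adds $0$ or $b$ to the value of $f$. So $f$ maps $(A')^p$ into $A'$, and we may write
\[
f(x+a^{[j]})-f(x)=\delta_j(x)a,\qquad \delta_j(x)\in\{0,1\}.
\]
Let $b\neq a$ be another of the atoms. Computing $f(x+a^{[j]}+b^{[k]})-f(x)$ in both orders gives
\[
\bigl(\delta_j(x+b^{[k]})-\delta_j(x)\bigr)a\in\{0,b,-b\}.
\]
Since $a\neq\pm b$, the left side is zero. Thus $\delta_j$ is invariant under adding $b^{[k]}$, and hence under adding $(na)^{[k]}$, for every $k$. Raising the arguments from $0$ to $na$ one at a time, we obtain
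\[
na=f(na,\dots,na)=\sum_{j=1}^p f\bigl((na)^{[j]}\bigr)=p\,f\bigl((na)^{[1]}\bigr)\in p\Z a .
\]
As $a$ has infinite order and $p>n$, this is impossible.
\end{claimpf}

\begin{claim}
Any two atoms commute.
\end{claim}

\begin{claimpf}
Let $a$ and $b$ be atoms with $ab\neq ba$. Then $\mathcal S$ contains
\[
S=\{1,a\}\{1,b\}\cap\{1,b\}\{1,a\}=\{1,a,b\}\quad\text{and}\quad S\cap aS^{-1}b=\{a,b\}.
\]
So $a^{-1}b$ is an atom. Replacing $a$ by $a^{-1}$, we see that the product of two non-commuting atoms is an atom. By induction, $a^nb$ is an atom for all $n\geq0$. Choose $n\in\{2,3\}$ so that $a^n$ does not commute with $b$. Then $a^n=(a^nb)b^{-1}$ is an atom, and the pair $a,a^n$ contradicts Claim~\ref{cl:indep}.
\end{claimpf}

Thus $A$ is free Abelian, and one atom from each inverse pair gives a basis. Suppose that the rank is infinite. Then there are $\gamma_1,\gamma_2,\ldots\in\Gamma$ with independent images in $A$. After passing to powers, they centralize the finite normal subgroup $\Gamma\cap K$, which contains their commutators. Their $|\Gamma\cap K|$-th powers then commute and generate a free Abelian group of infinite rank, contrary to tameness.
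\end{proof}

From now on we identify $A$ with $\Z^r$, written additively. A \emph{box} is a product of non-empty finite intervals in $\Z^r$. Conjugation by an element of $\Lambda$ permutes the vectors $\pm a_i$, so it preserves each cube $Q_m=\{-m,\dots,m\}^r$.

Call a polymorphism $f$ \emph{normalized} if its action on $\Lambda$ sends $(0,\dots,0)$ to $0$. Idempotent polymorphisms are normalized. By \eqref{eq:key}, adding $a_i$ to one argument adds $0$ or $a_i$ to the value. So a normalized $f$ acts on $\Z^r$ coordinatewise, by monotone functions $f^{(1)},\dots,f^{(r)}:\Z^m\to\Z$. By \eqref{eq:right},
\[
f^{(i)}(x_1+1,\dots,x_m+1)=f^{(i)}(x_1,\dots,x_m)+1 .
\]
In particular, the value of $f^{(i)}$ lies between its least and greatest arguments. When composing polymorphisms we may add a fixed $u\in A$ to an argument or to the value, by applying an automorphism that represents $u$.

\begin{lemma}\label{lem:step}
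The signs of $a_1,\dots,a_r$ can be chosen so that the following holds. For every $i$ and every $L\geq 1$ there is a normalized binary polymorphism $g$ such that
\begin{align}
g^{(i)}(x,y)&=\min(x,y) &&\text{if } -1\leq y-x\leq L,\label{eq:min}\\
g^{(j)}(x,y)&=x &&\text{if } j\neq i \text{ and } |y-x|\leq L.\label{eq:proj}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$. On $\{0,a_i\}$ the idempotent polymorphisms induce a clone of monotone Boolean functions, not all of them projections. By Post's classification~\cite{Post}, it contains conjunction, disjunction or majority. Replacing $a_i$ by $-a_i$ turns the second case into the first. If $f$ induces majority, then $f(x,y,x-a_i)$ is normalized and induces conjunction, because $0=f^{(i)}(0,0,-1)\leq f^{(i)}(0,1,-1)\leq f^{(i)}(0,1,0)=0$. So some normalized polymorphism has an $i$-th coordinate function $\beta$ with $\beta(0,1)=\beta(1,0)=0$.

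For $x\neq y$ we have $\min(x,y)\leq\beta(x,y)<\max(x,y)$. Let $\beta'(x,y)$ be the result of applying $\beta(x,\cdot)$ to $y$ a total of $L$ times. For $|x-y|\leq L$, it equals $x$ if $x\leq y$, and lies between $y$ and $x-1$ if $y<x$. Applying $\beta'(\cdot,y)$ to $x$ a total of $L$ times then gives $\min(x,y)$. Thus, for every $i$ and $L$, some normalized polymorphism acts in coordinate $i$ as the minimum on arguments that differ by at most $L$.

Start with such a polymorphism $g$, which satisfies \eqref{eq:min}. We arrange \eqref{eq:proj} for one $j\neq i$ at a time. Take a normalized $h$ with $h^{(j)}(x,y)=\min(x,y)$ for $|x-y|\leq 2L$. Either $h^{(i)}(1,0)=1$ or $h^{(i)}(0,-1)=-1$. After exchanging the arguments of $h$ in the second case, there is $c\in\{0,1\}$ with $h^{(i)}(c,0)=c$ and $h^{(i)}(c-1,0)=c-1$. Replace $g$ by
\[
h\bigl(g(x,y)+ca_i+La_j,\ x\bigr)-ca_i .
\]
By the choice of $c$, property \eqref{eq:min} is retained. Property \eqref{eq:proj} now holds for $j$, and it is retained for the coordinates already treated. The new polymorphism is normalized.
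\end{proof}

\begin{corollary}\label{cor:box}
Every $S\in\mathcal S$ has the form $Z\xi$, where $Z$ is a box and $\xi\in\Lambda$.
\end{corollary}

\begin{proof}
We may assume that $S\subseteq A$. Let $x,y\in S$ with $y_i<x_i$, and put $u=(x_i-y_i-1)a_i$. Take $g$ from Lemma~\ref{lem:step} with $L$ large. By \eqref{eq:key}, $x-a_i=g(x,u+y)\in g(0,u)+S=S$. Applying this also to $-S$, we see that each coordinate of a point of $S$ can be moved freely between its extreme values on $S$.
\end{proof}

\subsection{The algorithm}

We need a subroutine for lists of bounded size. Theorem~\ref{thm:tools}(c) does not apply directly, because the cyclic operations may vary from list to list and are not given to us. We construct them one list at a time.

\begin{lemma}\label{lem:lists}
For fixed $k$, the following problem is polynomial-time solvable. We are given a finite structure $J$, a subalgebra $L_x\subseteq C$ of size at most $k$ for each $x\in J$, and the substructure of $C$ induced on the union of these lists. We must decide whether some homomorphism $J\to C$ maps each $x$ into $L_x$.
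\end{lemma}

\begin{proof}
Let $J=\{1,\dots,n\}$. Each tuple of $J$ gives a \emph{constraint}, namely the corresponding relation of $C$ restricted to the product of the lists. Fix a prime $p>k$.

First suppose that we know idempotent cyclic $p$-ary operations on the lists that together preserve all constraints. Up to isomorphism there are finitely many such algebras of size at most $k$. Let $T$ be their direct product, and equip it with all invariant relations of arity at most $2$ or at most the largest arity in $C$. Each list is a factor of $T$, so pulling the constraints back along the projections gives an equivalent instance of \hhom{T}. By Theorem~\ref{thm:tools}(c) it can be decided in polynomial time. Singletons are invariant, so we can also find a solution.

A \emph{$j$-section} of a constraint is the relation obtained by fixing values at the positions that belong to vertices greater than $j$. A \emph{$j$-family} consists of idempotent cyclic $p$-ary operations on $L_1,\dots,L_j$ that together preserve all $j$-sections of all constraints. We need an $n$-family.

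A $j$-family exists for every $j$. Indeed, let $f$ and $f'$ be idempotent $p$-ary polymorphisms, and let $\sigma$ be the cyclic shift. Then $f'(f(x),f(\sigma x),\dots,f(\sigma^{p-1}x))$ is cyclic on every list on which $f$ or $f'$ is cyclic. By Theorem~\ref{thm:tools}(a), one idempotent polymorphism is therefore cyclic on all lists, and it preserves all sections.

Given a $j$-family, we find a $(j+1)$-family as follows. Try each of the boundedly many operations on $L_{j+1}$. Treat the values of new operations on $L_1,\dots,L_j$ as unknowns. Idempotence and cyclicity are singleton and equality constraints. Consider the requirement that the image of $p$ given tuples of a $(j+1)$-section lies in that section. Its entries in $L_{j+1}$ are known, so it says that certain unknowns form a tuple of a $j$-section. All these constraints are preserved by the given $j$-family, and there are polynomially many of them. So we can solve for the unknowns as above. After $n$ rounds we have an $n$-family.
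\end{proof}

For each set of $G$-orbits that are all met by some finite subalgebra $W$ of $C$, fix one such $W$. Replacing $W$ by $KW$, we may take it to be $K$-invariant. Let $\mathcal W$ be the resulting finite family.

\begin{lemma}\label{lem:cells}
For every non-empty finite subalgebra $N$ of $C$ there are $W\in\mathcal W$, $\xi\in\Lambda$ and $m$ such that $N\subseteq Q_m\xi W$.
\end{lemma}

\begin{proof}
Choose $W\in\mathcal W$ meeting every orbit that $N$ meets. Let $S$ be the set of $\mu\in\Lambda$ for which $\mu W$ meets $N$. Then $N\subseteq SW$. The set $S$ is finite because $K$ contains all vertex stabilizers, and it is a subalgebra by \eqref{eq:key}. By Proposition~\ref{prop:lattice} it lies in some $Q_m\xi$.
\end{proof}

The next proof shrinks the domains of an instance by a map that is itself found by solving an auxiliary instance. This idea is due to Mar\'oti~\cite{Mar}. Here the map moves each value only a bounded distance, so the auxiliary instance has lists of bounded size.

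\begin{proposition}\label{prop:alg}
The problem \hhom{C} is solvable in polynomial time with an oracle for the word problem of $\Gamma$.
\end{proposition}

\begin{proof}
We may assume that the instance $I$ is connected, with $n$ vertices. Fix a root $x_0$. By trying one vertex $c$ from each orbit, it suffices to give a procedure that accepts if some homomorphism $I\to C$ sends $x_0$ to $c$, and rejects if there is no homomorphism at all.

\begin{claim}\label{cl:start}
We can either reject, or find $M=O(n)$ and, for each $x\in I$, a set $W_x\in\mathcal W$ and a product $\xi_x$ of at most $n$ elements from a fixed finite subset of $\Lambda$, such that every homomorphism $t$ with $t(x_0)=c$ satisfies $t(x)\in Q_M\xi_xW_x$.
\end{claim}

\begin{claimpf}
For $x_0$, apply Lemma~\ref{lem:cells} to $\{c\}$. Continue along a spanning tree. Suppose that $t(x)\in Q_\ell\xi_xW_x$, and that $x$ and $y$ occupy positions $p$ and $q$ of a tuple in a relation $R$. The set
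\[
N=\{\tau_q:\tau\in R^C,\ \tau_p\in W_x\}
\]
is a finite $K$-invariant subalgebra, and $t(y)\in Q_\ell\xi_xN$. If $N$ is empty, reject. Otherwise $N\subseteq Q_m\xi W$ by Lemma~\ref{lem:cells}, so $t(y)\in Q_{\ell+m}\xi_x\xi W$. Put $\xi_y=\xi_x\xi$ and $W_y=W$. Only finitely many sets $N$ can occur, so $m$, $\xi$ and $W$ are read from a fixed table.
\end{claimpf}

For $z\in A$, write $C_x(z)=z\xi_xW_x$. These sets can be computed for $z\in Q_M$. To see this, fix representatives $\rho_1,\dots,\rho_s$ of the right cosets of the image of $\Gamma$ in $\Lambda$. For each of the finitely many factors $\mu$ that we use, including the atoms, tabulate $\rho_j\mu$ in the form $\gamma\rho_{j'}$ with $\gamma\in\Gamma$. This expresses $C_x(z)$ as the translate of a fixed finite set $\rho_jW_x\subseteq\Gamma\times V$ by a word of length $O(n)$. The oracle then determines the equalities and relations among all these vertices.

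We maintain boxes $Z_x\subseteq Q_M$, initially equal to $Q_M$. A \emph{solution in $Z$} is a homomorphism $t:I\to C$ together with points $z_x\in Z_x$ such that $t(x)\in C_x(z_x)$. Let $h_x$ be the coordinatewise largest point of $Z_x$.

Consider a pair $(y,i)$ such that the $i$-th coordinate is not constant on $Z_y$. Let $Z'_y=\{z\in Z_y: z_i<h_{y,i}\}$, and let $Z'_x=Z_x$ for $x\neq y$. Define a structure $I^*$ whose vertices are the triples
\[
(x,z,a),\qquad x\in I,\quad z\in Z_x,\quad a\in C_x(z).
\]
A tuple of triples lies in a relation $R$ when its first entries form a tuple of $R^I$ and its third entries form a tuple of $R^C$. Give $(x,z,a)$ the list
\[
\bigcup\bigl\{C_x(z') : z'\in\{z,\,z-a_i\}\cap Z'_x\bigr\}.
\]
Each list has the form $SW_x$ with $S\in\mathcal S$ and $|S|\leq2$, so it is a subalgebra of bounded size. A \emph{$(y,i)$-fold} is a homomorphism $D:I^*\to C$ that respects these lists. Since $r$ is fixed, $I^*$ has polynomial size, and Lemma~\ref{lem:lists} decides whether a fold exists.

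If $D$ is a $(y,i)$-fold and $(t,z)$ is a solution in $Z$, then $x\mapsto D(x,z_x,t(x))$ gives a solution in $Z'$. So whenever a fold exists we replace $Z$ by $Z'$. This happens at most $2Mrn$ times.

\begin{claim}
If there is no fold for any pair $(y,i)$, then every solution $(t,z)$ in $Z$ has $z_x=h_x$ for all $x$.
\end{claim}

\begin{claimpf}
Otherwise there is an $i$ for which $\mu=\max_x(h_{x,i}-z_{x,i})$ is positive. Let the maximum be attained at $y$, and put $u_x=z_x+(\mu-1)a_i$. Then
\[
u_{x,i}\geq h_{x,i}-1\ \text{ and }\ u_{x,i}\geq z_{x,i}\ \text{ for all }x,\qquad u_{y,i}=h_{y,i}-1 .
\]
Compose $t$ with an automorphism representing $(\mu-1)a_i$ to get a homomorphism $t'$ with $t'(x)\in C_x(u_x)$. Take $g$ from Lemma~\ref{lem:step} for this $i$ and $L=4M$, and define
\[
D(x,w,a)=g(a,t'(x))\qquad\text{for }(x,w,a)\in I^*.
\]
This is a homomorphism $I^*\to C$. By \eqref{eq:right} and \eqref{eq:key}, $D(x,w,a)\in C_x(g(w,u_x))$.

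If $w_i\leq u_{x,i}$, then $g(w,u_x)=w$. This point lies in $Z'_x$, since $u_{y,i}<h_{y,i}$. Otherwise $w_i=h_{x,i}=u_{x,i}+1$, and $g(w,u_x)=w-a_i$. This point also lies in $Z'_x$, since its $i$-th coordinate is at least $z_{x,i}$ and less than $h_{x,i}$. Hence $D$ is a $(y,i)$-fold.
\end{claimpf}

When no fold remains, apply Lemma~\ref{lem:lists} to $I$ with the lists $C_x(h_x)$, and return its answer. If some homomorphism sends $x_0$ to $c$, then there is a solution in $Z$ at every stage, so the answer is yes. If there is no homomorphism, the answer is no.
\end{proof}

Propositions~\ref{prop:hard} and~\ref{prop:alg} give the main result of this section.

\begin{theorem}\label{thm:core}
Let $\Gamma$ be a tame group and let $C$ be a connected $\Gamma$-periodic core. If every finite subalgebra of $C$ is Taylor, then \hhom{C} is solvable in polynomial time with an oracle for the word problem of $\Gamma$. Otherwise \hhom{C} is NP-hard.
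\end{theorem}

A homomorphism from a connected $n$-vertex structure to a $\Gamma$-periodic one can be translated so that all images are given by words of length $O(n)$. This gives the following.

\begin{fact}\label{fact:NP}
If $H$ is $\Gamma$-periodic and $\Gamma$ has a polynomial-time word problem, then \hhom{H} is in NP.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
Each component of a Cayley structure is a union of sets $\Gamma\times\{v\}$. So is its image under an endomorphism, because endomorphisms commute with right multiplication. Hence the principal cores are $\Gamma$-periodic. Either Proposition~\ref{prop:hard} applies, or Proposition~\ref{prop:alg} applies to every principal core. The last sentence of the theorem follows from Fact~\ref{fact:NP}.
\end{proof}

\section{From polynomial growth to periodicity}\label{sec:periodic}

For a general target, the core given by Lemma~\ref{lem:core} need not be invariant under the original group, even when that group is $\Z^d$. To apply Theorem~\ref{thm:core} we must find a new group that acts freely on it. We begin with Trofimov's extension of Gromov's theorem.

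\begin{theorem}[\cite{Tro}]\label{thm:trofimov}
Let $X$ be a connected, locally finite, vertex-transitive graph of polynomial growth. There is an $\Aut(X)$-invariant partition of $X$ into finite sets such that the automorphism group of the quotient graph is finitely generated, is virtually nilpotent, and has finite vertex stabilizers.
\end{theorem}

It remains to lift a subgroup of finite index from the quotient. For quadratic growth, a quasi-transitive copy of $\Z^2$ was found by Seifter and Trofimov~\cite{ST}. We give a proof for all degrees. It adapts the chain condition of Kitchens and Schmidt~\cite{KS}, and uses an infinite product familiar from the dynamics of compact groups (see~\cite{Wil}).

In the next two lemmas, $\Lambda$ denotes a finitely generated torsion-free nilpotent group. A \emph{$\Lambda$-system} consists of a set $X$ partitioned into non-empty finite blocks $X_\lambda$, $\lambda\in\Lambda$, a group $G$ of permutations of $X$, and a surjective homomorphism $\pi:G\to\Lambda$ with $gX_\lambda=X_{\pi(g)\lambda}$. Let $P$ be the compact group $\prod_\lambda\Sym(X_\lambda)$. Both lemmas are proved by induction on the Hirsch length of $\Lambda$, and both are obvious when $\Lambda$ is trivial.

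\begin{lemma}\label{lem:dcc}
In a $\Lambda$-system, every descending chain $Y_1\supseteq Y_2\supseteq\cdots$ of closed subgroups of $P$ normalized by $G$ is eventually constant.
\end{lemma}

\begin{proof}
Choose a surjection $\Lambda\to\Z$ with kernel $\Lambda'$. It divides $X$ into \emph{layers} indexed by $\Z$, which $G$ shifts. Layer $0$, with the action of $\pi^{-1}(\Lambda')$, is a $\Lambda'$-system. For $m\geq0$, let $Y_k(m)$ be the group induced on layer $0$ by the elements of $Y_k$ that are trivial on layers $-m,\dots,-1$. These groups are closed, are normalized by $\pi^{-1}(\Lambda')$, and decrease in both $k$ and $m$.

By induction, $Y_k(k)$ is constant for $k\geq k_0$, so $Y_k(m)$ is constant for $k,m\geq k_0$. Applying induction also to each $m<k_0$, we find $k_1$ such that $Y_k(m)=Y_{k+1}(m)$ for all $k\geq k_1$ and all $m$.

Let $k\geq k_1$ and $y\in Y_k$. Suppose that $y'\in Y_{k+1}$ agrees with $y$ on $m$ consecutive layers. Applying $Y_k(m)=Y_{k+1}(m)$ to a conjugate of $y'^{-1}y$, we can correct $y'$ so that it agrees with $y$ on the next layer as well. Thus $y$ is matched by an element of $Y_{k+1}$ on every finite interval of layers. Since $Y_{k+1}$ is closed, $y\in Y_{k+1}$.
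\end{proof}

\begin{lemma}\label{lem:lift}
If $K=\ker\pi$ is closed in $P$, then $\pi$ maps some subgroup of $G$ isomorphically onto a subgroup of finite index in $\Lambda$.
\end{lemma}

\begin{proof}
Choose a central element $z\neq1$ with $\Lambda/\langle z\rangle$ torsion-free, and choose $\zeta\in\pi^{-1}(z)$. Let $K_n$ be the closed subgroup of $K$ generated by the elements $\eta_1^{n!}\eta_2^{-n!}$ with $\eta_1,\eta_2\in K\zeta$. These subgroups are normal in $G$, as $z$ is central, and they decrease with $n$. By Lemma~\ref{lem:dcc}, some $K_N$ is contained in all of them. Put $\theta=\zeta^{N!}$.

\begin{claim}
Every element of $K_N\theta$ is conjugate to $\theta$ by an element of $K$.
\end{claim}

\begin{claimpf}
By compactness of $K$, it suffices to prove this after restricting to the union of the blocks over finitely many cosets $\langle z\rangle\lambda_1,\dots,\langle z\rangle\lambda_s$. Let layer $j$ consist of the blocks $X_{z^j\lambda_i}$, $1\leq i\leq s$. The layers are finite, and $\zeta$ shifts them by one. Let $Y$ be the compact group induced by $K$. Let $Y^\circ$ be generated by the \emph{one-sided} elements of $Y$, meaning those that are trivial on all layers below some layer, or on all layers above some layer. It is normal in $\langle Y,\zeta\rangle$.

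We first show that $Y^\circ$ is open in $Y$. Define $Y(m)$ as in the proof of Lemma~\ref{lem:dcc}. These finite groups are constant from some $m$ on. By compactness, each element of $Y(m)$ is then induced by an element of $Y$ that is trivial on all negative layers. Let $y\in Y$ be trivial on layers $-m,\dots,-1$. Correcting one layer at a time and passing to the limit, we obtain $y^+\in Y$ that is trivial on the negative layers and equals $y$ on the others. Both $y^+$ and $(y^+)^{-1}y$ are one-sided, so $y\in Y^\circ$. Hence $Y^\circ$ is open, and so it is closed and has finite index.

In $\langle Y,\zeta\rangle/Y^\circ$ some power $\zeta^a$, $a\geq 1$, is central. With $b=|Y/Y^\circ|$, every element of $Y\zeta$ has the same $ab$-th power in this quotient. So $K_n$ restricts into $Y^\circ$ for large $n$, and hence so does $K_N$.

Finally, let $\eta\in Y\theta$, and let $y\in Y$ be trivial below some layer. The product
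\[
k=y\,(\eta y\eta^{-1})(\eta^2y\eta^{-2})\cdots
\]
has only finitely many non-trivial factors on each layer, so it defines an element of $Y$. From $k=y\eta k\eta^{-1}$ we get $y\eta=k\eta k^{-1}$. If $y$ is trivial above some layer, apply the same argument to $(y\eta)^{-1}=(\eta^{-1}y^{-1}\eta)\eta^{-1}$. By induction on the number of one-sided factors, all elements of $Y^\circ\theta$ are conjugate under $Y$.
\end{claimpf}

For $g\in G$ we have $g\theta g^{-1}=(g\zeta g^{-1})^{N!}\in K_N\theta$. By the claim, the centralizer $G'$ of $\theta$ satisfies $KG'=G$.

The group $G'$ acts on the set of $\langle\theta\rangle$-orbits in $X$. The kernel of this action is $\langle\theta\rangle$: an element preserving all orbits lies in $K$ after multiplication by a power of $\theta$, and is then trivial because an orbit meets each block at most once. So $G'/\langle\theta\rangle$ gives a $\Lambda/\langle z\rangle$-system. The kernel of its map to $\Lambda/\langle z\rangle$ is the image of $(G'\cap K)\langle\zeta\rangle$, which is a finite union of compact sets and is therefore closed. By induction, some subgroup of $G'/\langle\theta\rangle$ maps isomorphically onto a subgroup of finite index in $\Lambda/\langle z\rangle$. Its preimage in $G'$ meets $K$ in $\langle\theta\rangle\cap K=1$, and its image under $\pi$ has finite index.
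\end{proof}

\begin{corollary}\label{cor:periodic}
A connected, locally finite, quasi-transitive structure $C$ of polynomial growth is $\Gamma$-periodic for some finitely generated nilpotent group $\Gamma$.
\end{corollary}

\begin{proof}
Take an orbit of $\Aut(C)$, and join two of its vertices when their distance is at most a constant, chosen so that the resulting graph is connected. Apply Theorem~\ref{thm:trofimov}, and let $K$ be the kernel of the action of $\Aut(C)$ on the quotient graph. Then $K$ is closed under pointwise limits in $\Aut(C)$, and $\Aut(C)/K$ is finitely generated and virtually nilpotent. As $C$ is connected and locally finite, $K$ has finite orbits on all of $C$, and every vertex stabilizer has finite image in $\Aut(C)/K$.

Let $\Lambda$ be a torsion-free nilpotent subgroup of finite index in $\Aut(C)/K$, with preimage $G$. Then $G$ has finitely many orbits, and its vertex stabilizers lie in $K$. Let $X_1$ be the union of the $K$-orbits of a set of representatives for the $G$-orbits. The sets $X_\lambda=\lambda X_1$ form a $\Lambda$-system. The subgroup given by Lemma~\ref{lem:lift} acts freely with finitely many orbits.
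\end{proof}

We now state the full dichotomy, which contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:full}
Let $H$ be a locally finite quasi-transitive structure of polynomial growth. If every finite subalgebra of every principal core of $H$ is Taylor, then \hhom{H} is polynomial-time solvable. Otherwise \hhom{H} is NP-complete.
\end{theorem}

\begin{proof}
A principal core is a substructure of $H$, so it has polynomial growth. By Corollary~\ref{cor:periodic} it is periodic over a nilpotent group, which is tame and has a polynomial-time word problem. The result follows from Propositions~\ref{prop:hard} and~\ref{prop:alg} and Fact~\ref{fact:NP}.
\end{proof}

\section{Switching and a structural dichotomy}\label{sec:switching}

We return to the switching problems.

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
First let $H$ be a gain graph. Let $\tilde H$ be the Cayley structure on $\Gamma\times V(H)$ that has, in addition to the relations for the generators, an arc of type $j$ from $(x,u)$ to $(y,v)$ whenever $H$ has an arc of type $j$ and gain $y-x$ from $u$ to $v$. Suppose that we switch each vertex $v$ of $I$ by $\eta(v)$. A map $h$ is then a homomorphism exactly when, for each arc $uv$ of gain $\gamma$, there is an arc of the same type in $\tilde H$ from $(\eta(u),h(u))$ to $(\eta(v)+\gamma,h(v))$.

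Given $I$, switch so that a spanning forest has gain $0$. In a yes-instance every gain is now a sum of at most $|V(I)|$ gains of $H$ and their negatives, so we may reject if some gain is too large. Otherwise each addition of $\gamma$ above is expressed by a short path of generator arcs, and we obtain an equivalent instance of \hhom{\tilde H}. Conversely, in an instance of \hhom{\tilde H}, each component formed by generator arcs is either inconsistent or can be contracted to one vertex, with the offsets recorded as gains. So the two problems are polynomially equivalent, and Theorem~\ref{thm:cayley} applies.

Next let $H$ be a bipartite edge-coloured graph. If all edges of a bipartite graph are directed from one side to the other, then the two kinds of switching coincide, after negating $\eta$ on the first side. Let $H'$ be the disjoint union of such an orientation of $H$ and its reverse, with colours used as gains. A bipartite instance maps to $H$ after switching if and only if its orientation maps to $H'$ after switching, and a non-bipartite instance does not map to $H$. An instance for $H'$ is a no-instance unless it is such an orientation, up to repeated arcs. So this case is equivalent to the previous one.

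Finally, let $H$ be edge-coloured with a cycle of odd length $\ell$. The problem is in NP, since for a given vertex map the switches are the solutions of a linear system over $\Gamma$. As in~\cite{BKM}, we can switch $H$ so that the cycle has a single colour $c$: make all its edges but one have colour $0$, and add the remaining colour at alternate inner vertices of this path. Let $Y$ be the graph on $\Gamma\times V(H)$ in which $(x,u)$ and $(y,v)$ are adjacent when $uv$ is an edge of colour $c+x+y$. On instances coloured entirely with $c$, our problem is \hhom{Y}.

The graph $Y$ is loopless, has bounded degree, and contains an $\ell$-cycle. For $y\in Y$, consider the subgraph induced by the ends of the walks of length exactly $\ell$ from $y$. These subgraphs have finitely many isomorphism types, and one of them contains an $\ell$-cycle. Let $Y^*$ be the disjoint union of the types. A connected graph maps to $Y^*$ if and only if it maps to $Y$ after a new vertex is joined to each of its vertices by a path of length $\ell$. Applying this to each component, we get NP-hardness from Theorem~\ref{thm:finite}(a).
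\end{proof}

One would like a structural description of the dichotomy, as in~\cite{HN,BKM}. For general periodic targets there is no effective one.

\begin{proposition}
If $\mathrm{P}\neq\mathrm{NP}$, then it is undecidable whether a given $\Z^2$-periodic structure $H$ has a polynomial-time problem \hhom{H}.
\end{proposition}

\begin{proof}
It is undecidable whether a finite set $T$ of Wang tiles tiles the plane~\cite{Ber}. We use three binary relations, Right, Up and $E$. On $H_1=\Z^2\times T$, Right and Up join matching tiles in neighbouring positions, and $E$ is equality. On $H_2=\Z^2\times\{1,2,3\}$, Right and Up join all vertices in neighbouring positions, and $E$ joins distinct vertices in the same position. Let $H$ be their disjoint union.

If $T$ tiles the plane, then $H$ is homomorphically equivalent to the grid $\Z^2$ with $E$ as equality, and the problem is polynomial-time solvable. Otherwise some finite square grid does not map to $H_1$. Take a graph, regard its edges as $E$-pairs, and attach a copy of this grid at one vertex of each component. The result maps to $H$ if and only if the graph is $3$-colourable.
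\end{proof}

For arc-coloured Cayley digraphs, on the other hand, the dividing line is explicit.

\begin{corollary}\label{cor:structural}
Let $\Gamma$ be a torsion-free tame group. Let $S_1,\dots,S_k$ be non-empty finite subsets of $\Gamma$, including the singletons of a generating set. Let $H$ have vertex set $\Gamma$ and an arc of colour $j$ from $x$ to $xs$ for every $s\in S_j$. Suppose that there are $a_1,\dots,a_r\in\Gamma$, $r\geq0$, such that
\begin{enumerate}
\item[(i)] they form a basis of a free Abelian subgroup $A$;
\item[(ii)] the set $\{a_1^{\pm1},\dots,a_r^{\pm1}\}$ is closed under conjugation; and
\item[(iii)] each $S_j$ has the form $\{a_1^{n_1}\cdots a_r^{n_r}\gamma : 0\leq n_i\leq m_i\}$, where $\gamma$ and the $m_i$ depend on $j$.
\end{enumerate}
Then \hhom{H} is polynomial-time Turing equivalent to the word problem of $\Gamma$. If there are no such elements, then \hhom{H} is NP-hard.
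\end{corollary}

\begin{proof}
The endomorphisms of $H$ are the left multiplications. So $H$ is a connected core, and in the notation of Section~\ref{sec:cores} we have $K=1$ and $\Lambda=\Gamma$. Each $S_j$ is a subalgebra, being an out-neighbourhood of $1$. If all finite subalgebras are Taylor, then (i)--(iii) follow from Proposition~\ref{prop:lattice} and Corollary~\ref{cor:box}.

Conversely, assume (i)--(iii), and write $A$ additively. For $\delta\in\Gamma$, define $f_\delta(zy,y)=\min(z,0)\,y$ for $z\in A$, with the minimum taken coordinatewise. Define $f_\delta(x,y)=\delta x$ when $xy^{-1}\notin A$. To see that this idempotent operation is a polymorphism, write $S_j=Z\gamma$ with $Z$ a box. Arcs of colour $j$ lead from different cosets of $A$ to different cosets, where $f_\delta$ is a translated projection. From $(zy,y)$ they lead to $((z+p)y\gamma,\,p'y\gamma)$, with $p$ and $p'$ in the box $yZy^{-1}$. The vector $\min(z+p,p')-\min(z,0)$ lies coordinatewise between $p$ and $p'$, so it lies in this box, as required.

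A subalgebra meeting two cosets of $A$ is closed under all $f_\delta$, so it is the whole infinite group $\Gamma$. Every finite subalgebra therefore lies in one coset, where $f_\delta$ is commutative, and so it is Taylor. Theorem~\ref{thm:core} completes the proof.
\end{proof}

For $\Gamma=\Z^d$, this classifies the problem of switching a gain graph so that every arc of type $j$ has its gain in $S_j$. It is polynomial-time solvable if all the $S_j$ are boxes with respect to one linearly independent set of vectors, and it is NP-complete otherwise.

\section{Conclusion}

We have extended the dichotomy for finite targets to all locally finite quasi-transitive targets of polynomial growth and, relative to the word problem, to Cayley structures over tame groups. Three cases are not covered. For groups such as $\Z\wr\Z$ the lattice $A$ may have infinite rank, and our auxiliary instance may then have exponential size. For targets of exponential growth that are neither cores nor Cayley structures, we have no substitute for Corollary~\ref{cor:periodic}; targets periodic over a free group are a natural first case. Finally, switching of gain graphs over an infinite non-Abelian group involves conjugacy rather than the word problem. A dichotomy there for free groups would classify Schrijver's cohomology feasibility problem for every fixed family of finite lists.

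\end{document}
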